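# Fourier algebras of compact quantum groups need not be operator weakly amenable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Lee and Skalski proved that the deformed Fourier algebra $A_\Delta(O_N^+)$ is not operator weakly amenable, and left open the same question for the Fourier algebra $A(O_N^+)$. We prove that $A(O_N^+)$ is not operator weakly amenable for any $N\ge3$, and that its completely bounded derivations into the dual, modulo inner ones, contain a copy of $\ell^\infty$. The same holds for every compact quantum group containing a non-cocommutative free product of two nontrivial factors, or containing $SU_q(2)$ with $0<|q|<1$. We then decide operator weak amenability of both $A(G)$ and $A_\Delta(G)$ for the standard free quantum groups and for all $q$-deformations of simply connected semisimple compact Lie groups.

## 1. Introduction

A completely contractive Banach algebra $A$ is *operator weakly amenable* if every completely bounded (cb) derivation $A\to A^*$ is inner. Write $H^1_{cb}(A)$ for the space of such derivations modulo the inner ones.

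For a compact quantum group $G$, let $A(G)=\ell^1(\widehat G)$ be its Fourier algebra. Let $A_\Delta(G)\subseteq A(G)$ be the algebra introduced by Franz, Lee and Skalski [FLS].

### Previously known results

For a locally compact group $\Gamma$, the algebra $L^1(\Gamma)$ is weakly amenable (Johnson [J1]), and $A(\Gamma)$ is operator weakly amenable (Spronk [Sp], Samei [Sa]). If a compact quantum group $G$ is coamenable and of Kac type, then $A(G)$ is operator amenable, hence operator weakly amenable (Ruan [R, Theorem 4.5]).

Caspers, Lee and Ricard [CLR] showed that the stronger property of operator biflatness fails for $L^1(G)$ when $G$ is compact and not of Kac type. I know of no earlier example of a locally compact quantum group whose $L^1$-algebra is not operator weakly amenable.

For a classical compact group $G$, Forrest, Samei and Spronk [FSS], building on Johnson [J2], showed that $A_\Delta(G)$ is operator weakly amenable exactly when the identity component of $G$ is abelian. For quantum groups, the best negative results I know are those of [FLS, Section 5]:

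* $A_\Delta(O_N^+)$ is not operator weakly amenable for $N\ge2$.
* $A(O_N^+)$, $N\geq 2$, is not weakly amenable as a Banach algebra. Neither is $A(G)$ when $G$ contains a connected non-abelian classical subgroup.

The derivations of [FLS] are not completely bounded on $A(O_N^+)$, and operator weak amenability of this algebra is left open in [FLS, Remark 5.10]. The authors also construct cb derivations on $A_\Delta(G)$ for every Kac type $G\supseteq O_2^+$, and conjecture that these are not inner [FLS, Proposition 5.2 and Remark 5.7].

### New results

Say that $G$ has **property (D) with constant $C$** if there is a linear map $t\mapsto D_t$ from $\ell^\infty(\mathbb N)$ to the cb derivations $A(G)\to A(G)^*$ such that
$$
\|D_t\|_{cb}\le C\|t\|_\infty,\qquad \sup_{\|a\|_{A(G)}\le1}|D_t(a)(1)|\ge\|t\|_\infty .
$$
By Lemma 2.1 below, (D) implies that $\ell^\infty$ embeds linearly in both $H^1_{cb}(A(G))$ and $H^1_{cb}(A_\Delta(G))$. In particular, neither algebra is operator weakly amenable or weakly amenable.

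Let $G_1*G_2$ be Wang's free product, so that $\operatorname{Pol}(G_1*G_2)=\operatorname{Pol}(G_1)*\operatorname{Pol}(G_2)$.

**Theorem A.** *Let $G_1,G_2$ be nontrivial compact quantum groups, not both duals of discrete groups. Every compact quantum group containing $G_1*G_2$ as a closed quantum subgroup has property (D) with constant $5$.*

The hypothesis is sharp. If both factors are duals of discrete groups, then $A(G_1*G_2)$ is a group algebra, which is weakly amenable by [J1].

**Theorem B.** *Every compact quantum group containing $SU_q(2)$ as a closed quantum subgroup, for some real $q$ with $0<|q|<1$, has property (D).*

**Theorem C.** *Let $G$ be one of the following:*

* *$O_F^+$, with $F\in GL_N(\mathbb C)$, $F\bar F=\pm1$ and $N\ge2$;*
* *$U_F^+$, with $F\in GL_N(\mathbb C)$ and $N\ge2$;*
* *a quantum permutation group $S_N^+$ or a hyperoctahedral quantum group $H_N^+$;*
* *the $q$-deformation $K_q$, $0<q<1$, of a nontrivial simply connected semisimple compact Lie group $K$.*

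*Then:*

1. *$A(G)$ is operator weakly amenable if and only if $G$ is $SU(2)$, $O_2^+$, $S_N^+$ with $N\le4$, or $H_N^+$ with $N\le2$. In all other cases $G$ has property (D).*
2. *$A_\Delta(G)$ is operator weakly amenable if and only if $G$ is $S_N^+$ with $N\le3$, or $H_N^+$ with $N\le2$.*

Thus, for $N\ge 2$, **$A(O_N^+)$ is operator weakly amenable if and only if $N=2$**. This answers the question in [FLS], the positive case being Ruan's theorem. In Section 5 we also prove the conjecture of [FLS, Remark 5.7] and show that $H^1_{cb}(A_\Delta(O_2^+))$ is infinite-dimensional. Hence $H^1_{cb}(A_\Delta(O_N^+))$ is infinite-dimensional for every $N\ge2$.

**Sources of ideas.** Theorem A uses derivations that are inner on one free factor and zero on the other, as in Voiculescu's liberation theory [V]. They are estimated by almost orthogonality, in the manner of Cotlar and Stein. The key lemma for Theorem B is a uniform version, at fixed $q$, of Kashiwara's tensor product rule for crystals. Both constructions were suggested by analytic families of uniformly bounded representations and multipliers, as in [PS] and [DFY].

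## 2. Cocycles

We use [NT] for the basic theory of compact quantum groups. All representations are finite-dimensional and unitary. A representation $\alpha$ has Hilbert space $V_\alpha$, coefficients $u^\alpha_{ij}$, and quantum dimension $d_\alpha=\operatorname{Tr}Q_\alpha\ge\dim\alpha$. We write $h$ for the Haar state and $\Sigma$ for the flip of Hilbert spaces.

For a linear functional $Y$ and a bilinear form $X$ on $\operatorname{Pol}(G)$, put
$$
Y_\alpha=\sum Y(u^\alpha_{ij})\,e_{ij},\qquad
X_{\alpha,\beta}=\sum X(u^\alpha_{ij},u^\beta_{kl})\,e_{ij}\otimes e_{kl}.
$$
These operators are defined for all representations and are compatible with intertwiners. The functionals form the $*$-algebra $\prod_{\alpha\in\operatorname{Irr}G}B(V_\alpha)$, and each map $Y\mapsto Y_\alpha$ is a $*$-homomorphism. Set
$$
\|Y\|=\sup_\alpha\|Y_\alpha\|,\qquad \|X\|=\sup_{\alpha,\beta}\|X_{\alpha,\beta}\|.
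$$
The suprema are the same whether taken over irreducible representations or over all representations.

The algebra $\operatorname{Pol}(G)$ is a dense subalgebra of $A(G)$, and $A(G)^*=\ell^\infty(\widehat G)=\{Y:\|Y\|<\infty\}$. By [ER, Chapter 7],
$$
CB(A(G),A(G)^*)=(A(G)\widehat\otimes A(G))^*=\ell^\infty(\widehat G)\,\overline\otimes\,\ell^\infty(\widehat G).
$$
So $D(a)(b)=X(a,b)$ defines a cb map $A(G)\to A(G)^*$ exactly when $\|X\|<\infty$, and then $\|D\|_{cb}=\|X\|$.

The dual bimodule structure is $(a\cdot f\cdot b)(c)=f(bca)$. Hence $D$ is a derivation exactly when $X$ is a *cocycle*, meaning
$$
X(ab,c)=X(a,bc)+X(b,ca)\qquad(a,b,c\in\operatorname{Pol}(G)).
$$
Inner derivations give cocycles of the form $\delta Y(a,b)=Y(ab-ba)$. In operator form,
$$
(\delta Y)_{\alpha,\beta}=Y_{\alpha\otimes\beta}-\Sigma^*Y_{\beta\otimes\alpha}\Sigma .
$$

The algebra $A_\Delta(G)$ is also a completely contractive Banach algebra containing $\operatorname{Pol}(G)$ as a dense subalgebra. By [FLS, Sections 4.2 and 4.3], the cb norm of the map $A_\Delta(G)\to A_\Delta(G)^*$ defined by $X$ is
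$$
\|X\|_\Delta=\sup_{\alpha,\beta\in\operatorname{Irr}G}(d_\alpha d_\beta)^{-1/2}\,\big\|(Q_\alpha\otimes Q_\beta)^{1/2}X_{\alpha,\beta}\big\|_{HS}. \tag{2.1}
$$
Since $\operatorname{Tr}Q_\alpha=d_\alpha$, we have $\|X\|_\Delta\le\|X\|$.

We detect non-innerness with the functional
$$
\tau_X(a)=X(a,1).
$$
It satisfies $\|\tau_X\|\le\|X\|$, and $\tau_{\delta Y}=0$ for every functional $Y$, bounded or not. Property (D) asks for a linear family of cocycles $X^t$ with $\|X^t\|\le C\|t\|_\infty$ and $\|\tau_{X^t}\|\ge\|t\|_\infty$.

**Lemma 2.1.** *If $G$ has (D), then $D_t$ has cb distance at least $\|t\|_\infty$ from the inner derivations of $A(G)$. Moreover, $\ell^\infty$ embeds linearly in $H^1_{cb}(A(G))$ and in $H^1_{cb}(A_\Delta(G))$.*

*Proof.* For every functional $Y$ on $\operatorname{Pol}(G)$ we have
$$
\|X^t-\delta Y\|\ge\|\tau_{X^t}\|\ge\|t\|_\infty .
$$
In particular $X^t\ne\delta Y$ when $t\neq0$. Also $\|X^t\|_\Delta\le\|X^t\|<\infty$, so $X^t$ defines a cb derivation on both algebras. ∎

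Let $\pi:\operatorname{Pol}(G)\to\operatorname{Pol}(G')$ be a Hopf $*$-homomorphism. It sends each representation $\alpha$ of $G$ to a representation $\pi\alpha$ of $G'$ on the same Hilbert space. Say that $\pi$ *reaches* $\gamma\in\operatorname{Irr}G'$ if $\gamma\subset\pi\alpha$ for some $\alpha$.

**Lemma 2.2.** *If $X$ is a cocycle for $G'$, then $X'(a,b)=X(\pi a,\pi b)$ is a cocycle for $G$. It satisfies $\|X'\|\le\|X\|$, and $\|\tau_{X'}\|\ge\|(\tau_X)_\gamma\|$ for every $\gamma$ reached by $\pi$. In particular, (D) passes from a closed quantum subgroup to the whole quantum group, with the same constant.*

*Proof.* The cocycle identity is preserved by homomorphisms. The inequalities follow from $X'_{\alpha,\beta}=X_{\pi\alpha,\pi\beta}$ and $(\tau_{X'})_\alpha=(\tau_X)_{\pi\alpha}$. A surjective $\pi$ reaches every irreducible representation, by linear independence of matrix coefficients. ∎

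## 3. Free products

Let $G=G_1*G_2$. A *letter of type $i$* is a nontrivial element of $\operatorname{Irr}G_i$. A *word* is a finite sequence of letters of alternating types, identified with the tensor product of its letters. We write $|x|$ for the length of a word $x$, and $\operatorname{first}(x)$ and $\operatorname{last}(x)$ for the types of its first and last letters. Juxtaposition denotes concatenation.

We use Wang's description of the representations of $G$ [W]. The words form a complete list of pairwise inequivalent irreducible representations. The conjugate $\bar x$ is obtained by reversing $x$ and conjugating its letters. If $\operatorname{last}(u)\neq\operatorname{first}(v)$, then $u\otimes v=uv$. If $u=u'a$ and $v=bv'$ with $a,b$ letters of the same type, then, counting multiplicities,
$$
u\otimes v\cong\bigoplus_{1\ne c\subset a\otimes b}u'cv'\ \oplus\ \delta_{b,\bar a}\,(u'\otimes v'). \tag{3.1}
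$$

Call a word *primitive* if it differs from each of its nontrivial cyclic rotations. Call a set $W$ of nonempty words *admissible* if:

* every $w\in W$ is primitive, with $\operatorname{first}(w)=1$, $\operatorname{last}(w)=2$ and $\dim w\ge2$;
* no two distinct elements of $W$ are cyclic rotations of each other.

Fix an admissible set $W$. Powers and cyclic rotations of its elements are again words.

**Lemma 3.1.** *Let $w,w'\in W$, and let $u,v$ be words with $w\subset u\otimes v$ and $w'\subset v\otimes u$. Then $w=w'$, and for some $k\ge0$,*
$$
(u,v)=(w^{k+1},\bar w^{k})\quad\text{or}\quad(u,v)=(\bar w^{k},w^{k+1}).
$$

*Proof.* Iterate (3.1). The cancellation that produces $w$ from $u\otimes v$ either exhausts $v$, or exhausts $u$, or stops before exhausting either. Accordingly, one of the following holds:

* (a) $u=w\bar v$;
* (b) $v=\bar uw$;
* (c) $u$ and $v$ are nonempty, $\operatorname{first}(u)=1$ and $\operatorname{last}(v)=2$.

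In the same way, $w'\subset v\otimes u$ gives one of:

* (a′) $u=\bar vw'$;
* (b′) $v=w'\bar u$;
* (c′) $u$ and $v$ are nonempty, $\operatorname{first}(v)=1$ and $\operatorname{last}(u)=2$.

If (c) holds, then $v\otimes u=vu$ is irreducible, so $w'=vu$ and (c′) holds. Symmetrically, (c′) implies $w=uv$ and (c). In either case $w'$ is a nontrivial rotation of $w$, contrary to admissibility.

Comparing lengths, we are left with (a) and (a′), or with (b) and (b′).

In the first case $wz=zw'$, where $z=\bar v$. If $|z|\ge|w|$, then $z=wz_1$ and $wz_1=z_1w'$. By induction, $z=w^kp$, $w=pp'$ and $w'=p'p$ for some $k\ge0$ and some words $p,p'$ with $|p|<|w|$. Admissibility forces $w=w'$ and $p$ empty. Thus $v=\bar w^k$ and $u=w^{k+1}$.

In the second case apply the same argument to $w'\bar u=\bar uw$. ∎

Let $p_w\in\ell^\infty(\widehat G)$ be the minimal central projection corresponding to $w$. Thus $(p_w)_\alpha$ is the projection onto the $w$-isotypical subspace of $V_\alpha$.

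**Lemma 3.2.** *Let $w,w'\in W$, let $u$ be a nonempty word, and let $v$ be any representation. On $V_u\otimes V_v$ put*
$$
P=(p_w)_{u\otimes v},\qquad P'=\Sigma^*(p_{w'})_{v\otimes u}\Sigma .
$$
*Then $PP'=0$ unless $w=w'$ and $|u|=l|w|$ for an integer $l\ge1$. In that case $\|PP'\|\le2^{1-l}$.*

*Proof.* Both projections are block diagonal for a decomposition of $v$ into irreducibles, so we may assume that $v$ is a word. By Lemma 3.1, one of the projections vanishes unless $w=w'$ and $(u,v)$ is one of the two pairs listed there.

We show that $\|PP'\|=d_w^{-k}$ for both pairs. This suffices, because $d_w\ge2$ and $k\in\{l-1,l\}$. Exchanging $u$ and $v$ does not change the norm, so take $u=w^{k+1}$ and $v=\bar w^k$.

Write $d=d_w$. The standard solutions of the conjugate equations give orthonormal bases $(e_i)$ of $V_w$ and $(f_i)$ of $V_{\bar w}$, and numbers $\lambda_i>0$, such that $\sum\lambda_i^2=\sum\lambda_i^{-2}=d$ and the vectors
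$$
\sum_i\lambda_i\,e_i\otimes f_i,\qquad\sum_i\lambda_i^{-1}f_i\otimes e_i
$$
are invariant. For $I=(i_1,\dots,i_k)$ put
$$
e_I=e_{i_1}\otimes\dots\otimes e_{i_k},\qquad f_I=f_{i_k}\otimes\dots\otimes f_{i_1},\qquad\lambda_I=\lambda_{i_1}\cdots\lambda_{i_k}.
$$
Define isometries $S,T:V_w\to V_u\otimes V_v$ by
$$
S\xi=d^{-k/2}\sum_I\lambda_I(\xi\otimes e_I)\otimes f_I,\qquad
T\xi=d^{-k/2}\sum_I\lambda_I^{-1}(e_I\otimes\xi)\otimes f_I .
$$
Then $S$ intertwines $w$ with $u\otimes v$, and $\Sigma T$ intertwines $w$ with $v\otimes u$.

The representation $w\otimes\bar v=\bar v\otimes w=u$ is irreducible. By Frobenius reciprocity, $w$ therefore has multiplicity one in each of $u\otimes v$ and $v\otimes u$. Hence $P=SS^*$ and $P'=TT^*$. Finally,
$$
\langle Se_m,Te_n\rangle=d^{-k}\sum_I\langle e_m\otimes e_I,\;e_I\otimes e_n\rangle=d^{-k}\delta_{mn},
$$
since a nonzero term requires $m=i_1=\dots=i_k=n$. So $\|PP'\|=\|S^*T\|=d^{-k}$. ∎

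**Proposition 3.3.** *For every $Y\in\ell^\infty(\widehat G)$ supported on $W$ there is a cocycle $X$, depending linearly on $Y$, such that*
$$
\|X\|\le5\|Y\|\qquad\text{and}\qquad(\tau_X)_w=Y_w\quad(w\in W).
$$

*Proof.* **Construction.** Let $\mathcal A=\operatorname{Pol}(G)$, and let $\mathcal A'$ be its algebraic dual. There is a unique derivation $D:\mathcal A\to\mathcal A'$ with
$$
D(a)=Y\cdot a-a\cdot Y\quad(a\in\operatorname{Pol}(G_1)),\qquad D(a)=0\quad(a\in\operatorname{Pol}(G_2)).
$$
Indeed, apply the universal property of the free product to the two unital homomorphisms $a\mapsto(a,D(a))$ into the square-zero extension $\mathcal A\oplus\mathcal A'$.

Put $X(a,b)=D(a)(b)$. Let $x=x_1\cdots x_m$ be a word, and let $a_i$ be a coefficient of $x_i$. The Leibniz rule gives
$$
X(a_1\cdots a_m,b)=\sum_{i:\ x_i\text{ of type }1}\Big(Y(a_i\cdots a_m\,b\,a_1\cdots a_{i-1})-Y(a_{i+1}\cdots a_m\,b\,a_1\cdots a_i)\Big).
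$$

Fix also a representation $y$. For $0\le j\le m$, let
$$
\rho_j=(x_{j+1}\cdots x_m)\otimes y\otimes(x_1\cdots x_j),
$$
and let $\Sigma_j:V_x\otimes V_y\to V_{\rho_j}$ be the cyclic permutation of tensor factors. For a functional $Z$ write $Z^{(j)}=\Sigma_j^*Z_{\rho_j}\Sigma_j$. The preceding formula becomes
$$
X_{x,y}=\sum_{i:\ x_i\text{ of type }1}\big(Y^{(i-1)}-Y^{(i)}\big)=\sum_{j=0}^m\varepsilon_jY^{(j)}, \tag{3.2}
$$
where $\varepsilon_j\in\{0,1,-1\}$.

**The norm estimate.** Put $P_{j,w}=p_w^{(j)}$ for $0\le j\le m$ and $w\in W$. Only finitely many of these projections are nonzero. For fixed $j$ they are mutually orthogonal, and
$$
Y^{(j)}=\sum_wP_{j,w}Y^{(j)}P_{j,w}.
$$
Let $R$ be the row operator with entries $P_{j,w}$. By (3.2),
$$
X_{x,y}=R\,\operatorname{diag}\big(\varepsilon_jY^{(j)}\big)_{(j,w)}\,R^* .
$$
The operator matrix $R^*R$ is self-adjoint with entries $P_{i,w}P_{j,w'}$. The Schur test gives
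$$
\|X_{x,y}\|\le\|Y\|\,\|R^*R\|\le\|Y\|\max_{(i,w)}\sum_{(j,w')}\|P_{i,w}P_{j,w'}\|. \tag{3.3}
$$

For $i<j$ we have $\rho_i=u\otimes v$ and $\rho_j=v\otimes u$, where
$$
u=x_{i+1}\cdots x_j,\qquad v=(x_{j+1}\cdots x_m)\otimes y\otimes(x_1\cdots x_i).
$$
Moreover $\Sigma_j\Sigma_i^*$ is the flip of $V_u$ and $V_v$. So Lemma 3.2 applies, and taking adjoints covers $i>j$. It follows that, for $i\ne j$, the product $P_{i,w}P_{j,w'}$ vanishes unless $w'=w$ and $j=i\pm l|w|$ with $l\ge1$. In that case its norm is at most $2^{1-l}$. Each sum in (3.3) is therefore at most
$$
1+2\sum_{l\ge1}2^{1-l}=5.
$$

**The functional $\tau_X$.** In (3.2) take $x=w\in W$ and $y$ trivial. Then $\varepsilon_0=1$ and $\varepsilon_m=0$. For $0<j<m$, the word $\rho_j$ is a nontrivial rotation of $w$. It does not lie in $W$, so $Y^{(j)}=0$. Hence $(\tau_X)_w=Y^{(0)}=Y_w$. ∎

**Corollary 3.4.** *Suppose that a Hopf $*$-homomorphism $\operatorname{Pol}(G')\to\operatorname{Pol}(G_1*G_2)$ reaches every element of an infinite admissible set $\{w_1,w_2,\dots\}$. Then $G'$ has (D) with constant $5$.*

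*Proof.* Apply Proposition 3.3 to $Y=\sum_kt_kp_{w_k}$, and then apply Lemma 2.2. ∎

**Proof of Theorem A.** A compact quantum group is the dual of a discrete group exactly when all its irreducible representations are one-dimensional. So we may assume that there is a letter $a$ of type 1 with $n=\dim a\ge2$.

There is another letter $a'\neq a$ of type 1. Otherwise $a\otimes\bar a\cong1\oplus a^{\oplus m}$ for some $m$, which gives the impossible equation $n^2=1+mn$.

Let $b$ be any letter of type 2, and put $w_k=(ab)^ka'b$ for $k\ge1$. Each $w_k$ is primitive because $a'$ occurs in it exactly once. The lengths are distinct, so these words form an admissible set. A surjection reaches all of them, and Corollary 3.4 applies. ∎

## 4. The quantum group $SU_q(2)$

Let $0<|q|<1$. Put $r=|q|$, $\sigma=\operatorname{sgn}q$ and $\{n\}=r^{-n}-r^n$.

We use the standard description of the representations of $SU_q(2)$; see [NT, Section 2.4], and [NY] for the sign when $q<0$. The irreducible representations are indexed by $n\ge0$, and $V_n$ has an orthonormal basis $\xi_{i,j}$ with $i,j\ge0$ and $i+j=n$. The functionals $\mathsf H$ and $\mathsf F$ given by
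$$
\mathsf H\,\xi_{i,j}=(j-i)\,\xi_{i,j},\qquad \mathsf F\,\xi_{i,j}=\big(\{i+1\}\{j\}\big)^{1/2}\xi_{i+1,j-1}
$$
act on tensor products by
$$
\mathsf H\otimes1+1\otimes \mathsf H\qquad\text{and}\qquad \mathsf F\otimes r^{\mathsf H/2}+\sigma^{\mathsf H}r^{-\mathsf H/2}\otimes \mathsf F, \tag{4.1}
$$
respectively. Here $\mathsf F$ is a scalar multiple of the usual lowering operator. With these conventions the invariant vector in $V_1\otimes V_1$ is $\xi_{1,0}\otimes\xi_{0,1}-q\,\xi_{0,1}\otimes\xi_{1,0}$.

The eigenvalues of $\mathsf H$ are called weights. The operator $\mathsf F^*\mathsf F$ preserves weight spaces and is invertible on those of positive weight. Define a functional $L$ by
$$
L=\log_{1/r}(\mathsf F^*\mathsf F)\ \text{ on positive weight spaces},\qquad L=0\ \text{ on the others}.
$$
This formula then holds in every representation.

**Lemma 4.1.** *There is a constant $C_r$, depending only on $r$, with the following property. Let $a,b\ge0$ and $\mu\ge1$, and let $V^\mu$ be the subspace of weight $\mu$ in $V_a\otimes V_b$. Define $\Lambda$ on $V^\mu$ by*
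$$
\Lambda(\xi_{i,j}\otimes \xi_{k,l})=\big(a+b+1-2\min(i,l)\big)\,\xi_{i,j}\otimes \xi_{k,l}.
$$
*Then $\big\|L_{a\otimes b}|_{V^\mu}-\Lambda\big\|\le C_r$.*

*Proof.* Assume $V^\mu\ne0$. Write $[i,l]=\xi_{i,j}\otimes\xi_{k,l}$, where $j=a-i$ and $k=b-l$. The basis vectors of $V^\mu$ are those with
$$
i-l=\nu:=(a-b-\mu)/2,
$$
and the basis vectors of $V^{\mu-2}$ are those with $i-l=\nu+1$. Put
$$
c_n=(1-r^{2n})^{1/2}\quad(n\ge0),\qquad\kappa=\prod_{n\ge1}c_n>0.
$$

Let $T:V^\mu\to V^{\mu-2}$ be the restriction of $r^{(a+b+1)/2}\,\mathsf F_{a\otimes b}$. By (4.1), $T=T_1+T_2$, where
$$
T_1[i,l]=r^lc_{i+1}c_j\,[i+1,l],\qquad T_2[i,l]=\sigma^ar^ic_{k+1}c_l\,[i,l-1].
$$
Define $M$ on $V^\mu$ by $M[i,l]=r^{\min(i,l)}[i,l]$. On $V^\mu$ we have
$$
L_{a\otimes b}=a+b+1+2\log_{1/r}|T|,\qquad\Lambda=a+b+1+2\log_{1/r}M .
$$
The logarithm is operator monotone, so it suffices to prove
$$
B^{-1}M\le|T|\le BM \tag{4.2}
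$$
for a constant $B$ depending only on $r$.

**Case $\nu<0$.** Here $l>i\ge0$ on $V^\mu$. Thus $T_2$ sends distinct basis vectors to nonzero multiples of distinct basis vectors, and
$$
\kappa^2\|M\eta\|\le\|T_2\eta\|\le\|M\eta\|\qquad(\eta\in V^\mu).
$$
Define $R$ on $V^{\mu-2}$ to be $T_1T_2^{-1}$ on the range of $T_2$, and zero on its orthogonal complement. Then $T=(1+R)T_2$, and $R$ is a weighted shift:
$$
R[i,l-1]=\sigma^a r^{-\nu}\frac{c_{i+1}c_j}{c_{k+1}c_l}\,[i+1,l]\qquad\text{for }[i,l]\in V^\mu .
$$
In a nonzero product of consecutive coefficients of this shift, each $c_n$ with $n\geq 1$ occurs at most twice in the denominator. Since $-\nu\ge1$, we get $\|R^m\|\le\kappa^{-2}r^m$ for all $m\ge0$. Therefore
$$
\|(1+R)^{\pm1}\|\le\kappa^{-2}(1-r)^{-1}.
$$
It follows that $B^{-2}M^2\le T^*T\le B^2M^2$ with $B=\kappa^{-4}(1-r)^{-1}$. Operator monotonicity of the square root gives (4.2).

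**Case $\nu\ge0$.** Here $j-k=\mu+\nu\ge1$ on $V^\mu$, so $j\ge1$ and
$$
\kappa^2\|M\eta\|\le\|T_1\eta\|\le\|M\eta\|\qquad(\eta\in V^\mu). \tag{4.3}
$$
Every basis vector $[i',l']$ of $V^{\mu-2}$ has $i'=l'+\nu+1\ge1$, so $T_1$ is bijective. Put $R=T_1^{-1}T_2$ and $S=1+R$, so that $T=T_1S$. Then $R[i,0]=0$ and
$$
R[i,l]=\sigma^a r^{\nu+1}\frac{c_{k+1}c_l}{c_ic_{j+1}}\,[i-1,l-1]\qquad(l\ge1).
$$
As before, $\|R^m\|\le\kappa^{-2}r^m$. Also $M^{1/2}RM^{-1/2}=r^{-1/2}R$. Consequently
$$
\|S^{\pm1}\|\le B_0,\qquad\|M^{1/2}S^{\pm1}M^{-1/2}\|\le B_0,\qquad\text{where } B_0=\kappa^{-2}(1-r^{1/2})^{-1}. \tag{4.4}
$$
Since $\||T|\eta\|=\|T_1S\eta\|$, (4.3) gives
$$
\|MS|T|^{-1}\|\le\kappa^{-2}\le B_0,\qquad\||T|S^{-1}M^{-1}\|\le1\le B_0 .
$$
Apply the three lines theorem on $0\le\operatorname{Re}z\le1$ to the functions $z\mapsto M^zS|T|^{-z}$ and $z\mapsto|T|^zS^{-1}M^{-z}$. It shows that $M^{1/2}S|T|^{-1/2}$ and its inverse have norm at most $B_0$. By (4.4), the operator
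$$
M^{1/2}|T|^{-1/2}=\big(M^{1/2}S^{-1}M^{-1/2}\big)\big(M^{1/2}S|T|^{-1/2}\big)
$$
and its inverse have norm at most $B_0^2$. This is (4.2) with $B=B_0^4$. ∎

**Proof of Theorem B.** By Lemma 2.2 it suffices to treat $SU_q(2)$. Given a bounded sequence $t=(t_\mu)_{\mu\ge1}$, define $f:\mathbb Z\to\mathbb C$ by $f(\mu)=t_\mu/\mu$ for $\mu\ge1$ and $f(\mu)=0$ otherwise.

The form $(z^m,z^n)\mapsto mf(m+n)$ is a cocycle on $\operatorname{Pol}(\mathbb T)=\mathbb C[z,z^{-1}]$. Its pullback along the restriction to the maximal torus is a cocycle $Z$ for $SU_q(2)$, with
$$
Z_{a,b}=(\mathsf H\otimes1)\,f(\mathsf H\otimes1+1\otimes\mathsf H).
$$
We correct $Z$ by a coboundary, putting
$$
X^t=Z-\tfrac12\,\delta\big(Lf(\mathsf H)\big).
$$
This cocycle depends linearly on $t$. The functional $\tau_{X^t}=\mathsf Hf(\mathsf H)$ acts by $t_\mu$ on weight $\mu\ge1$ and by zero on the other weights. So $\|\tau_{X^t}\|=\|t\|_\infty$.

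It remains to bound $X^t$. The operator $X^t_{a,b}$ preserves each $V^\mu$, and vanishes on it if $\mu\le0$. For $\mu\ge1$ its restriction to $V^\mu$ is
$$
\frac{t_\mu}{\mu}\Big(\mathsf H\otimes1-\tfrac12L_{a\otimes b}+\tfrac12\Sigma^*L_{b\otimes a}\Sigma\Big).
$$
Apply Lemma 4.1 to $a\otimes b$ and to $b\otimes a$. The operator in parentheses is within $C_r$ of the diagonal operator whose entry at $\xi_{i,j}\otimes\xi_{k,l}$ is
$$
(j-i)+\min(i,l)-\min(j,k).
$$
Since $\mu=j-i+l-k$, we have $\min(j,k)=(j-i)+\min(i,l-\mu)$. The entry therefore equals
$$
\min(i,l)-\min(i,l-\mu),
$$
which lies in $[0,\mu]$. Hence $\|X^t\|\le(1+C_r)\|t\|_\infty$. ∎

## 5. Further derivations on $A_\Delta(G)$

In this section $G$ is of Kac type. Let $\phi$ be a functional with $\phi(ab)=\phi(a)\epsilon(b)+\epsilon(a)\phi(b)$, where $\epsilon$ is the counit. Then $\partial=(\mathrm{id}\otimes\phi)\Delta$ is a derivation of $\operatorname{Pol}(G)$. Since $h$ is a trace,
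$$
X^\phi(a,b)=h(\partial(a)b)
$$
is a cocycle. It corresponds to the derivation $\Psi\circ T_A$ of [FLS, Section 5.1] with symbol $A=\phi$.

We have $X^\phi_{\alpha,\beta}=h_{\alpha\otimes\beta}(\phi_\alpha\otimes1)$. For irreducible $\alpha$ and $\beta$, the projection $h_{\alpha\otimes\beta}$ has rank one if $\beta\cong\bar\alpha$ and is zero otherwise. So (2.1) recovers the estimate of [FLS]:
$$
\|X^\phi\|_\Delta\le\sup_{\alpha\in\operatorname{Irr}G}\frac{\|\phi_\alpha\|}{\dim\alpha}. \tag{5.1}
$$

**Proposition 5.1.** *If $\phi\neq0$, then $X^\phi\ne\delta Y$ for every functional $Y$. In particular, none of the derivations of [FLS, Proposition 5.2] is inner.*

*Proof.* Choose a representation $u$ and indices $i,j$ with $\phi(u_{ij})\ne0$. Since $G$ is of Kac type, both $u$ and $(u_{kl}^*)_{k,l}$ are unitary. Hence
$$
\sum_ku_{ki}^*u_{kj}=\delta_{ij}1=\sum_ku_{kj}u_{ki}^*,
$$
and so $\sum_k\delta Y(u_{kj},u_{ki}^*)=0$. On the other hand,
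$$
\sum_kX^\phi(u_{kj},u_{ki}^*)=\sum_{k,l}h(u_{kl}u_{ki}^*)\,\phi(u_{lj})=\phi(u_{ij})\ne0 .
$$
In [FLS, Proposition 5.2], $\phi$ is the derivative along a circle subgroup, so it is nonzero. ∎

**Proposition 5.2.** *The space $H^1_{cb}(A_\Delta(O_2^+))$ is infinite-dimensional.*

*Proof.* Identify $O_2^+$ with $SU_{-1}(2)$, with standard fundamental representation $u$, and put $g=u_{11}=u_{22}^*$. The defining relations say that $g$ is normal and anticommutes with $u_{21}$ and $u_{21}^*$. Thus $g^2$ is central.

Let $\phi$ be the weight functional of the diagonal torus, so that $\phi_u=\operatorname{diag}(1,-1)$. Then $\partial g=g$ and $\partial g^*=-g^*$. The functional $\phi$ has norm $n$ in the irreducible representation of dimension $n+1$, so $\|X^\phi\|_\Delta\le1$ by (5.1).

For $k\ge1$ put $X_k(a,b)=X^\phi(a,g^{2k}b)$. This is a cocycle because $g^{2k}$ is central. It satisfies $\|X_k\|_\Delta<\infty$ because multiplication by $g^{2k}$ is cb on $A_\Delta(O_2^+)$. For $l\ge1$,
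$$
\tau_{X_k}\big((g^*)^{2l}\big)=-2l\,h\big((g^*)^{2l}g^{2k}\big).
$$
This is zero for $k\ne l$, since $h\circ\partial=0$. It is nonzero for $k=l$, since $h$ is faithful and $\epsilon(g)=1$. So the functionals $\tau_{X_k}$ are linearly independent, and hence so are the classes of the $X_k$. ∎

**Proposition 5.3.** *The algebra $A_\Delta(S_4^+)$ is not operator weakly amenable.*

*Proof.* Let $\Gamma\cong\mathbb Z_2^2$ be the diagonal subgroup of $SO(3)$. Left and right translations by $\Gamma$ give a bigrading
$$
\operatorname{Pol}(SO(3))=\bigoplus_{s,t\in\widehat\Gamma}\mathcal A_{s,t}.
$$
By Banica and Bichon [BB], $S_4^+$ is the twist of $SO(3)$ by a normalized $2$-cocycle $\omega:\widehat\Gamma\times\widehat\Gamma\to\{\pm1\}$. Thus $\operatorname{Pol}(S_4^+)$ has the same coalgebra, unitary representations and Haar state as $\operatorname{Pol}(SO(3))$, and its product is
$$
a\circ b=\omega(s,s')\,\omega(t,t')\,ab\qquad(a\in\mathcal A_{s,t},\ b\in\mathcal A_{s',t'}).
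$$

On $SO(3)$, let $\phi$ be the infinitesimal rotation about the third axis. It is an eigenvector for $\operatorname{Ad}\Gamma$, with some character $t_0$, so $\partial\mathcal A_{s,t}\subseteq\mathcal A_{s,tt_0}$. In terms of the coordinate functions $x_{ij}$, put
$$
g=x_{11}^2\in\mathcal A_{1,1},\qquad f=\partial g=\pm2x_{11}x_{12}\in\mathcal A_{1,t_0}.
$$
Since $t_0^2=1$, the derivation $f\partial$ preserves the bigrading. It is therefore also a derivation for $\circ$. As $S_4^+$ is of Kac type,
$$
X(a,b)=h\big((f\partial a)\circ b\big)
$$
is a cocycle for $S_4^+$. It is not inner, because $\tau_X(g)=h(f^2)>0$.

Choose orthonormal bases of $\Gamma$-eigenvectors in all the spaces $V_\alpha$. The entries of $X_{\alpha,\beta}$ then agree up to sign with those of the form $(a,b)\mapsto X^\phi(a,fb)$ on $\operatorname{Pol}(SO(3))$. The latter form is cb on $A_\Delta(SO(3))$ by (5.1), since $\|\phi_\alpha\|\le\dim\alpha$ and multiplication by $f$ is cb. In the Kac case the norm (2.1) depends only on the dimensions and the moduli of the entries. Hence $\|X\|_\Delta<\infty$. ∎

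## 6. Proof of Theorem C

**The positive cases for $A(G)$.** The quantum groups $S_N^+$ with $N\le3$ and $H_1^+$ are finite groups, and $SU(2)$ is classical. The Kac type quantum groups $O_2^+$, $S_4^+$ and $H_2^+$ have the fusion rules and dimensions of $SU(2)$, $SO(3)$ and $O(2)$, respectively [Ba, BB, BBC]. They are therefore coamenable [NT, Section 2.7]. In all these cases $A(G)$ is operator amenable by Ruan's theorem.

We now check that all the other quantum groups in the list have (D).

**$S_N^+$ with $N\ge5$, and $H_N^+$ with $N\ge3$.** Block diagonal matrices, completed by an identity block, give quantum subgroups
$$
S_3*S_2\subseteq S_N^+,\qquad H_2*H_1\subseteq H_N^+ .
$$
Here $H_2$ is the dihedral group of order $8$ and $H_1=\mathbb Z_2$. Since $S_3$ and $H_2$ are non-abelian, Theorem A applies.

**$O_F^+$.** The algebra $\operatorname{Pol}(O_F^+)$ is generated by the entries of a universal unitary matrix $u$ with $u=F\bar uF^{-1}$. Replacing $F$ by $vFv^{T}$, with $v$ unitary, does not change the quantum group. After such a replacement, $F$ is block diagonal with blocks of size at most two [BDV, Section 5].

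If $N\ge3$, we can therefore write $F=F_1\oplus F_2$ with $F_1$ of size two. The map $u\mapsto u_1\oplus u_2$ shows that $O_{F_1}^+*O_{F_2}^+\subseteq O_F^+$. Both factors are nontrivial, and the first has a two-dimensional irreducible representation. So Theorem A applies. For $O_N^+$ itself one may simply use the subgroup $O(2)*O(N-2)$.

If $N=2$, then $O_F^+\cong SU_q(2)$ with $0<|q|\le1$. The values $q=1$ and $q=-1$ give $SU(2)$ and $O_2^+$. Theorem B covers the other values.

**$U_F^+$.** The fundamental representation $u$ is irreducible [Ba]. Let $z$ be the generator of $\operatorname{Pol}(\mathbb T)$. By the universal property of $U_F^+$, the map $u_{ij}\mapsto zu_{ij}$ defines a Hopf $*$-homomorphism
$$
\pi:\operatorname{Pol}(U_F^+)\to\operatorname{Pol}(\mathbb T*U_F^+).
$$
It sends $u$ to the word $zu$, and the conjugate of $u$ to the word $\bar u\bar z$.

Choose nontrivial irreducible representations $c\subset u\otimes\bar u$ and $c'\subset\bar u\otimes u$. For every $k\ge1$, the map $\pi$ reaches
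$$
w_k=(zu)^k\,z\,c\,\bar z\,c'\ \subset\ (zu)^{k}\otimes zu\otimes\bar u\bar z\otimes\bar u\bar z\otimes zu .
$$
The letter $\bar z$ occurs exactly once in $w_k$, and the lengths of the $w_k$ are distinct. So these words form an admissible set, and Corollary 3.4 applies.

**$K_q$.** Each simple root gives a closed quantum subgroup $SU_{q_i}(2)\subseteq K_q$ with $0<q_i<1$. Theorem B applies.

Together with Lemma 2.1, this proves part (1).

**Part (2).** By Lemma 2.1, only the exceptional cases of part (1) remain. For $SU(2)$, $O_2^+$ and $S_4^+$, the algebra $A_\Delta(G)$ is not operator weakly amenable, by [FSS], Proposition 5.2 and Proposition 5.3 respectively.

For $S_N^+$ with $N\le3$ and $H_N^+$ with $N\le2$, all irreducible representations have dimension at most two. So (2.1) gives $\|X\|\le2\|X\|_\Delta$. Every cb derivation of $A_\Delta(G)$ into its dual thus comes from a cb derivation of $A(G)$. By part (1) it is implemented by an element of $\ell^\infty(\widehat G)\subseteq A_\Delta(G)^*$, and so it is inner. ∎
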